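\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large Lattice random walks absorbed at a point:\\[1mm]
a short proof of Uchiyama's theorem by sine series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip4mm

\begin{abstract}
We give a short proof of Uchiyama's uniform estimates for the transition
probability of a centred random walk on the integers that has finite variance
and is absorbed at the origin. The Chapman--Kolmogorov sum is expanded in sines.
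Its low frequencies are computed by Taylor's formula, and its high frequencies
are small when the intermediate time is well chosen. Outside the parabolic
region an exponential change of measure suffices. The sine expansion also
treats absorption on a half line.\footnote{{\it key words}: absorbed random
walk, local limit theorem, potential function, sine transform}
\end{abstract}

\section*{Introduction}

Consider an irreducible random walk $S_n=S_0+Y_1+\cdots+Y_n$ on $\Z$ whose steps
are independent copies of a variable $Y$ with
\[
EY=0,\qquad \sigma^2:=EY^2<\infty .
\]
Write $P_x$ for its law when $S_0=x$, and put
\[
\tau=\inf\{n\ge1:S_n=0\},\qquad q^n(x,y)=P_x[S_n=y,\ \tau>n].
\]
For fixed $x$ and $y$ the behaviour of $q^n(x,y)$ as $n\to\infty$ was found by
Kesten \cite{Ke}, and limit theorems conditional on $\tau>n$ are due to Belkin
\cite{Be} and Kaigh \cite{Ka}. The main theorem of Uchiyama
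\cite[Theorem 1.1]{U} gives estimates that are uniform in both space variables;
it is also the basis of his treatment of finite absorbing sets \cite{Ufin}. Our
purpose is to prove all three parts of this theorem in a simpler way, for
periodic as well as aperiodic walks.

The proof in \cite{U} starts from a uniform local limit theorem for $\tau$ and
from bounds on two derivatives of certain singular Fourier integrals, both taken
from \cite{Uhit}. It also uses an auxiliary left continuous walk, Donsker's
theorem and a non-uniform Edgeworth expansion. For absorption on a half line
there is, besides the Wiener--Hopf method (see Doney \cite{Do}), the more direct
method of Denisov and Wachtel \cite{DW,DW2}. There one first proves a conditional
integral limit theorem, then convolves it with the free local limit theorem, and
finally convolves with the integral theorem for the reversed walk. By this route
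Grama and Xiao \cite{GX} obtain a single heat kernel formula for all end points,
with a rate of convergence, when a moment of order greater than two is finite.

The proof below needs no previous limit theorem for $\tau$ or for the conditioned
walk. From the theory of random walks it takes only the ordinary local limit
theorem and two classical properties of the potential function. It rests on two
observations. First, if $h$ is one of the two natural harmonic functions of the
absorbed walk, then $\sin\theta h$ vanishes at the origin and is nearly an
eigenfunction for small $\theta$. This gives the sine transform of
$q^k(x,\cdot)$ at low frequencies. Second, absorption can only decrease the
$\ell^2$ norm, so the high frequencies carry little mass for most $k$. Since we
are free to choose $k$ in $q^n=q^kq^{n-k}$, Parseval's identity then gives the
asymptotic form of $q^n$ in one step.

The individual devices are known. The Taylor expansion is that of the usual proof
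of the martingale central limit theorem, and the energy inequality is a discrete
form of the one used by Nash \cite{Na}. Cutting a path and reversing its last
piece is standard in this subject (see \cite{DW}). For distant end points we use
truncation in the manner of Fuk and Nagaev \cite{FN}; in that part, the bound for
paths with a large jump and the stopping at a level proportional to $y$ follow
\cite[Proposition 3.2]{U}.

\section{Statements of Results}

Let $p^n(z)=P_0[S_n=z]$ and $p=p^1$. The potential function and its modification
at the origin are
\[
a(x)=\sum_{n=0}^\infty\,[p^n(0)-p^n(-x)],\qquad a^*(x)=a(x)+\one(x=0).
\]
Let $d$ be the period of the walk. The differences of points in the support of
$p$ generate $d\Z$, and $Y\equiv r \pmod d$ almost surely for some $r$ prime to
$d$. Put $d_n(z)=d$ if $z\equiv nr\pmod d$ and $d_n(z)=0$ otherwise. With
$n_*=\sigma^2n$, define for real $\xi,\zeta$
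\[
\g_n(\xi)=\frac{e^{-\xi^2/2n_*}}{\sqrt{2\pi n_*}},\qquad
\kappa_n(\xi,\zeta)=\frac{\g_n(\zeta-\xi)-\g_n(\zeta+\xi)}2,\qquad
\br\xi=|\xi|\vee1 .
\]
The letters $c,C$ stand for positive constants that may change from line to line
and never depend on time or space variables.

\vskip3mm\noindent
{\bf 1.1.}\quad Here is the theorem to be proved.

\begin{thm}[Uchiyama]\label{main}
Fix $a_\circ>1$. As $n\to\infty$, each of the following holds uniformly in the
indicated range.

\smallskip\noindent
{\bf (i)} If $|x|\vee|y|<a_\circ\sqrt n$ and $|x|\wedge|y|=o(\sqrt n)$, then
\[
q^n(x,y)=\frac{\sigma^4a^*(x)a(-y)+xy}{n_*}\,p^n(y-x)
+o\bigg(\frac{\br x|y|}{n^{3/2}}\bigg).
\]
{\bf (ii)} If $|x|$ and $|y|$ lie between $a_\circ^{-1}\sqrt n$ and
$a_\circ\sqrt n$, then
\[
q^n(x,y)=\begin{cases}
d\,\one\big(p^n(y-x)\ne0\big)\,[\g_n(y-x)-\g_n(y+x)]+o(n^{-1/2}),& xy>0,\\
o(n^{-1/2}),& xy<0.
\end{cases}
\]
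{\bf (iii)} Let $E|Y|^{2+\delta}<\infty$ for some $\delta\ge0$, and fix $\e>0$.
If $0<|x|\wedge|y|<\sqrt n<|x|\vee|y|$, then
\[
q^n(x,y)=O\bigg(\frac{|x|\wedge|y|}{|x|\vee|y|}\,
\g_{(1+\e)n}(|x|\vee|y|)\bigg)
+o\bigg(\frac{|x|\wedge|y|}{(|x|\vee|y|)^{2+\delta}}\bigg).
\]
\end{thm}

Parts (i) and (ii) are special cases of one formula, in which the space
variables are unrestricted.

\begin{thm}\label{unif}
Uniformly for $x,y\in\Z$, as $n\to\infty$,
\[
q^n(x,y)=d_n(y-x)\Big[\kappa_n(x,y)
+\kappa_n\big(\sigma^2a^*(x),\sigma^2a(-y)\big)\Big]
+o\bigg(\frac{\br x|y|}{n^{3/2}}\bigg).
\]
\end{thm}

Part (iii) comes from an inequality that requires no additional moment.

\begin{prop}\label{tail}
For each $\gamma\in(0,\frac12)$ there are $c,C>0$ such that, for all sufficiently
large $n$ and $0<|x|<\sqrt n<|y|$,
\[
q^n(x,y)\le C|x|\Big(n^{-1}e^{-\gamma y^2/n_*}+Ee^{-c|y|/\br Y}\Big).
\]
\end{prop}

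\vskip1mm\noindent
{\bf 1.2.}\quad For $x,y\ge1$ let
$q^n_{(-\infty,0]}(x,y)=P_x[S_n=y,\ S_1,\dots,S_n>0]$. There are functions
$f_\pm$, zero on $(-\infty,0]$ and positive on $[1,\infty)$, such that
\begin{equation}\label{f}
Ef_\pm(x\pm Y)=f_\pm(x)\quad(x\ge1),\qquad
\lim_{x\to\infty}[f_\pm(x+1)-f_\pm(x)]=1;
\end{equation}
they are normalized renewal functions of the ladder heights
\cite[Sections 18 and 19]{S}. The next result is a by-product of the method and
plays no part in the proof of Theorem \ref{main}.

\begin{thm}\label{half}
Uniformly for $x,y\ge1$, as $n\to\infty$,
\[
q^n_{(-\infty,0]}(x,y)=2d_n(y-x)\,\kappa_n\big(f_+(x),f_-(y)\big)
+o\big(xy\,n^{-3/2}\big).
\]
\end{thm}

{\sc Remark.} (a) Time reversal gives $q^n(0,y)=P_{-y}[\tau=n]$ for $y\ne0$. The
local limit theorem for $\tau$ in the range $|y|=O(\sqrt n)$, which is an input in
\cite{U}, is thus a consequence here.

(b) If $x\vee y=O(\sqrt n)$ and $d_n(y-x)\neq0$, the leading term in Theorem
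\ref{half} is of exact order $xy\,n^{-3/2}$, and one recovers Proposition 1.1 and
Theorem 1.3 of \cite{U}; compare also \cite{Do,GX}. We do not discuss the further
results of \cite{U}, such as the refinement under a third moment.

\vskip2mm
Section 2 contains four lemmas. From them we deduce Theorem \ref{unif},
Proposition \ref{tail} and Theorem \ref{main} in Section 3. The half line is
treated in Section 4.

\section{Preliminary Lemmas}

{\bf 2.0.}\quad We quote the following classical facts. The series defining $a$
converges, $a(0)=0$, and
\begin{equation}\label{a}
Ea(x+Y)=a^*(x),\qquad \lim_{x\to\pm\infty}[a(x+1)-a(x)]=\pm\sigma^{-2}
\end{equation}
(Spitzer \cite[Sections 28 and 29]{S}). In particular $a$ is Lipschitz and
$\sigma^2a(x)\sim|x|$ as $|x|\to\infty$. The local limit theorem
\cite[Section 49]{GK} states that, uniformly in $z$,
\begin{equation}\label{llt}
p^n(z)=d_n(z)\g_n(z)+o(n^{-1/2});
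\end{equation}
in particular $p^n(z)\le C/\sqrt{n+1}$ for $n\ge0$. We also note that the paths
$(z_0,\dots,z_n)$ and $(-z_n,\dots,-z_0)$ have the same steps in opposite order,
whence
\begin{equation}\label{dual}
q^n(x,y)=q^n(-y,-x)\qquad(x,y\ne0).
\end{equation}

\vskip2mm\noindent
{\bf 2.1.}\quad We begin with upper bounds.

\begin{lem}\label{crude}
For all $x,z\in\Z$ and $n\ge1$,
\begin{align*}
&{\rm(a)}\quad E_x|S_{n\wedge\tau}|\le C\br x,
&&{\rm(b)}\quad \textstyle\sum_{k\ge0}q^k(x,z)\le C\br x,\\
&{\rm(c)}\quad P_x[\tau>n]\le C\br x/\sqrt n,
&&{\rm(d)}\quad q^n(x,z)\le C\br x/n .
\end{align*}
\end{lem}

\begin{proof}
By (\ref{a}), $a(S_n-z)-\sum_{k<n}\one(S_k=z)$ is a martingale. Stopping it at
$\tau$ gives
\begin{equation}\label{dynkin}
\sum_{k=0}^{n-1}q^k(x,z)=E_x\big[a(S_{n\wedge\tau}-z)-a(x-z)\big].
\end{equation}
For $z=0$ this reads $E_xa(S_{n\wedge\tau})=a^*(x)$, and (a) follows because
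$|w|\le2\sigma^2a(w)+C$. For any $z$ the right side of (\ref{dynkin}) is at most
$CE_x|S_{n\wedge\tau}-x|$, which proves (b). Using (b) for $|z|\le\sqrt n$, and
(a) with Markov's inequality for $|z|>\sqrt n$, we get
\[
nP_x[\tau>n]\le\sum_{k=1}^n\sum_zq^k(x,z)\le C\br x\sqrt n .
\]
This is (c). Finally $q^n(x,z)\le P_x[\tau>k]\sup_wp^{n-k}(w)$, and
$k=\lceil n/2\rceil$ gives (d).
\end{proof}

For a real summable function $u$ on $\Z$ put
\[
\|u\|^2=\sum_zu(z)^2,\qquad \D(u)=\sum_z[u(z+d)-u(z)]^2 .
\]

\begin{lem}\label{energy}
For all $x\in\Z$ and $n\ge1$,\quad
$\sum_{k\ge n}\D\big(q^k(x,\cdot)\big)\le C\br x^2n^{-3/2}$.
\end{lem}

\begin{proof}
Let $\phi(\theta)=Ee^{i\theta Y}$. The function $1-|\phi(\theta)|^2$ has period
$2\pi/d$, vanishes only on $(2\pi/d)\Z$, and is asymptotic to $\sigma^2\theta^2$
at $0$. It is therefore at least $c|1-e^{id\theta}|^2$, and Plancherel's identity
gives $c\D(u)\le\|u\|^2-\|u*p\|^2$. The functions $u_k=q^k(x,\cdot)$ satisfy
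$0\le u_{k+1}\le u_k*p$, so that
\[
c\D(u_k)\le\|u_k\|^2-\|u_{k+1}\|^2 .
\]
Sum over $k\ge n$, and note that $\|u_n\|^2\le C\br x^2n^{-3/2}$ by Lemma
\ref{crude}\,(c) and (d).
\end{proof}

\vskip2mm\noindent
{\bf 2.2.}\quad We use a sine transform with two components, one for the odd and
one for the even part of a function:
\[
\mathbf e_\theta(z)=(\sin\theta z,\ \sin\theta|z|),\qquad
\tilde u(\theta)=\sum_zu(z)\,\mathbf e_\theta(z).
\]

\begin{lem}\label{parseval}
If $u,v$ are real, summable and supported on $d\Z$, and $u(0)=0$, then
\[
\sum_zu(z)v(z)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\tilde u\cdot\tilde v\,d\theta,
\qquad
\int_{-\pi/d}^{\pi/d}\theta^2|\tilde u|^2\,d\theta\le C\D(u).
\]
\end{lem}

\begin{proof}
For $z,w\in d\Z$ with $z\ne0$, the mean of
$\mathbf e_\theta(z)\cdot\mathbf e_\theta(w)$ over $|\theta|\le\pi/d$ is
$\one(z=w)$. This gives the identity. Apply it to $v(z)=2u(z)-u(z+d)-u(z-d)$. The
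left side is then $\D(u)$. Moreover $\tilde v=2(1-\cos d\theta)\tilde u$, because
$\mathbf e_\theta(z+d)+\mathbf e_\theta(z-d)=2\cos(d\theta)\,\mathbf e_\theta(z)$
for $z\in d\Z\setminus\{0\}$. The inequality follows.
\end{proof}

\begin{lem}\label{low}
Fix $M>0$. Uniformly for $x\in\Z$ and $|\theta|\le M/\sqrt n$, as $n\to\infty$,
\[
\sum_zq^n(x,z)\,\mathbf e_\theta(z)
=e^{-n_*\theta^2/2}\big(\sin\theta x,\ \sin\theta\sigma^2a^*(x)\big)
+o\big(\br x/\sqrt n\big).
\]
\end{lem}

\begin{proof}
Let $h(z)$ be either $z$ or $\sigma^2a(z)$, and put $h^*(z)=Eh(z+Y)$. Then
$h(0)=0$, and $h^*=h$ off the origin. The variables $\Delta_z=h(z+Y)-h^*(z)$ are
centred and satisfy $|\Delta_z|\le C\br Y$. By (\ref{a}) and dominated
convergence, $\omega(z):=|E\Delta_z^2-\sigma^2|$ tends to $0$ as $|z|\to\infty$.
The bound $|e^{it}-1-it+t^2/2|\le t^2\wedge|t|^3$ and dominated convergence give
\[
\big|Ee^{i\theta\Delta_z}-e^{-\sigma^2\theta^2/2}\big|
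\le\theta^2[\omega(z)+o(1)]\qquad(\theta\to0),
\]
uniformly in $z$. Multiplying by $e^{i\theta h^*(z)}$ and taking imaginary parts,
we obtain
\begin{equation}\label{step}
\big|E\sin\theta h(z+Y)-e^{-\sigma^2\theta^2/2}\sin\theta h^*(z)\big|
\le\theta^2[\omega(z)+o(1)].
\end{equation}
Put $s_k=\sum_zq^k(x,z)\sin\theta h^*(z)$. A step to the origin contributes
nothing to $E\sin\theta h(z+Y)$, so
$s_{k+1}=\sum_zq^k(x,z)E\sin\theta h(z+Y)$. Iteration of (\ref{step}) yields
\[
\big|s_n-e^{-n_*\theta^2/2}\sin\theta h^*(x)\big|
\le\frac{M^2}n\sum_{k=0}^{n-1}\sum_zq^k(x,z)[\omega(z)+o(1)].
\]
Given $\e>0$, we have $\omega\le\e$ outside a finite set. By Lemma
\ref{crude}\,(b) on this set and (c) off it, the double sum is at most
$\br x(C_\e+C\e\sqrt n)$ for large $n$. Hence the right side is
$o(\br x/\sqrt n)$.

For $h(z)=z$ this is the first component of the assertion. For the second it
remains to replace $\sin\theta\sigma^2a(z)$ by $\sin\theta|z|$ in $s_n$. Since
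$\big|\sigma^2a(z)-|z|\big|\le\e|z|+C_\e$, Lemma \ref{crude}\,(a) and (c) bound
the cost by $C|\theta|\br x(\e+C_\e/\sqrt n)$ for every $\e>0$. It is therefore
$o(\br x/\sqrt n)$ as well.
\end{proof}

\section{Estimation of $q^n(x,y)$}

\begin{proof}[Proof of Theorem \ref{unif}]
We may suppose that $y\ne0$ and $y-x\equiv nr\pmod d$, since otherwise both
$q^n(x,y)$ and the leading term vanish. For large $n$, at least $n/(4d)$ integers
$k\in[n/3,2n/3]$ satisfy $x+kr\equiv0\pmod d$. For each of them the functions
\[
u(z)=q^k(x,z),\qquad v(z)=q^{n-k}(-y,-z)
\]
are supported on $d\Z\setminus\{0\}$. By Lemma \ref{energy} the sum of
$\D(u)/\br x^2+\D(v)/y^2$ over these $k$ is at most $Cn^{-3/2}$. We can therefore
choose $k$ so that
\begin{equation}\label{good}
\D(u)\le C\br x^2n^{-5/2},\qquad \D(v)\le Cy^2n^{-5/2}.
\end{equation}
The Markov property, (\ref{dual}) and Lemma \ref{parseval} give
\[
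q^n(x,y)=\sum_zu(z)v(z)
=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\tilde u\cdot\tilde v\,d\theta .
\]

Fix $M>0$. By Lemma \ref{low}, uniformly for $|\theta|\le M/\sqrt n$ we have
$\tilde u\cdot\tilde v=G(\theta)+o(\br x|y|/n)$, where
\[
G(\theta)=e^{-n_*\theta^2/2}\Big[\sin(\theta x)\sin(\theta y)
+\sin\big(\theta\sigma^2a^*(x)\big)\sin\big(\theta\sigma^2a(-y)\big)\Big].
\]
For the other frequencies, Schwarz's inequality, Lemma \ref{parseval} and
(\ref{good}) give
\[
\int_{M/\sqrt n<|\theta|\le\pi/d}|\tilde u\cdot\tilde v|\,d\theta
\le\frac{Cn}{M^2}\sqrt{\D(u)\D(v)}\le\frac{C\br x|y|}{M^2n^{3/2}} .
\]
The integral of $|G|$ over $|\theta|>M/\sqrt n$ obeys the same final bound, since
$|G(\theta)|\le C\br x|y|\theta^2e^{-n_*\theta^2/2}$. Thus, with $C$ independent
of $M$,
\[
\bigg|q^n(x,y)-\frac d{2\pi}\int_{-\infty}^\infty G(\theta)\,d\theta\bigg|
\le\Big(\frac C{M^2}+o(1)\Big)\frac{\br x|y|}{n^{3/2}} .
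\]
As $M$ is arbitrary, the theorem follows from the Gaussian integral
\[
\frac1{2\pi}\int_{-\infty}^\infty
e^{-n_*\theta^2/2}\sin(\theta\xi)\sin(\theta\zeta)\,d\theta
=\kappa_n(\xi,\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Replacing $Y$ by $-Y$ if necessary, let $y>0$. Choose $\eta>0$ so small that
$2\eta\le\gamma\le1-2\eta-\frac12e^\eta$, and put
\[
L=\eta y,\qquad \beta=Ee^{-\eta L/\br Y}.
\]
We prove the inequality with $c=\eta^2$, so that its last term is $\beta$. In view
of Lemma \ref{crude}\,(d) we may suppose that $L>\sqrt n$ and $n\beta<1$. By
Markov's inequality,
\begin{equation}\label{markov}
P[Y>t]\le\beta e^{\eta L/t}\qquad(t>0).
\end{equation}
By Lemma \ref{crude}\,(c), the paths with a step greater than $L$ contribute to
$q^n(x,y)$ at most
\[
\sum_{k=1}^nP_x[\tau>k-1]\,P[Y>L]\,\sup_wp^{n-k}(w)
\le\sum_{k=1}^n\frac{C|x|\beta}{\sqrt{k(n-k+1)}}\le C|x|\beta .
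\]
It remains to bound $I=P_x[S_n=y,\ \tau>n,\ B_n]$, where
$B_k=\{Y_1,\dots,Y_k\le L\}$.

Let $\lambda$ be the largest number in $(0,y/n_*]$ with
$n\beta e^{2\lambda L}\le1$. Since $\beta\ge e^{-\eta L}$, we have
$\lambda\le\eta/2$. The polynomial $1+t+\frac12e^\eta t^2$ is positive, and it
dominates $e^t$ for $t\le\eta$. Hence, by (\ref{markov}),
\begin{align*}
m:=E[e^{\lambda Y};Y\le L]
&\le1+\tfrac12e^\eta\sigma^2\lambda^2+e^{\lambda L}P[Y>\eta/\lambda]\\
&\le1+\tfrac12e^\eta\sigma^2\lambda^2+n^{-1}=:\mu .
\end{align*}
Consider the law $p_\lambda(w)=m^{-1}e^{\lambda w}p(w)\one(w\le L)$, and fix two
points $w_1\ne w_2$ in the support of $p$. Since $\lambda$ and $m$ are bounded
above, for large $n$ the law $p_\lambda$ gives both points a mass at least some
constant $c_1>0$. The squared modulus of its characteristic function is then at
most $1-c_1^2[1-\cos(w_1-w_2)\theta]$, so by Fourier inversion its convolution
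powers satisfy $p_\lambda^j\le C/\sqrt j$. It follows that
\begin{equation}\label{second}
P_z[S_j=y,\ B_j]=m^je^{\lambda(z-y)}p_\lambda^j(y-z)
\le C\mu^je^{\lambda(z-y)}/\sqrt j .
\end{equation}

Let $k=\lfloor n/2\rfloor$ and $\rho=\inf\{j:S_j>L\}$. Doob's inequality for the
martingale $S_{j\wedge\tau}$ and Lemma \ref{crude}\,(a) give
$P_x[\rho\le k,\ \rho<\tau]\le C|x|/L\le C|x|/\sqrt n$. On $B_k\cap\{\rho\le k\}$
we have $S_\rho\le2L$, so the strong Markov property yields
\begin{align*}
E_x[e^{\lambda S_k};\ \tau>k,\ B_k]
&\le e^{\lambda L}P_x[\tau>k]+e^{2\lambda L}\mu^kP_x[\rho\le k,\ \rho<\tau]\\
&\le C|x|\,e^{2\lambda L}\mu^k/\sqrt n .
\end{align*}
Combine this with (\ref{second}) for $j=n-k$. As $n_*\lambda\le y$, we have
$\mu^n\le\exp(1+\frac12e^\eta\lambda y)$, and therefore
\[
I\le\frac{C|x|}n\,\mu^ne^{-\lambda(y-2L)}\le\frac{C|x|}n\,e^{-\gamma\lambda y}.
\]
If $\lambda=y/n_*$, this is the Gaussian term of the proposition. Otherwise
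$e^{-\gamma\lambda y}\le e^{-2\lambda L}=n\beta$, and $I\le C|x|\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $|x|\vee|y|<a_\circ\sqrt n$ we have, uniformly,
\begin{equation}\label{close}
\sigma^2a^*(x)=|x|+o(\sqrt n),\qquad \sigma^2a(-y)=|y|+o(\sqrt n).
\end{equation}

(i) Let $(\xi,\zeta)$ be $(x,y)$ or $(\sigma^2a^*(x),\sigma^2a(-y))$. In both
cases $|\xi\zeta|\le C\br x|y|=o(n)$ and $\xi^2+\zeta^2=(y-x)^2+o(n)$. Hence
\[
\kappa_n(\xi,\zeta)
=\g_n(0)\,e^{-(\xi^2+\zeta^2)/2n_*}\sinh\frac{\xi\zeta}{n_*}
=\frac{\xi\zeta}{n_*}\,\g_n(y-x)(1+o(1)).
\]
Substitute this in Theorem \ref{unif} and apply (\ref{llt}).

(ii) By (\ref{close}) and $|\g_n'|\le C/n$, the bracket in Theorem \ref{unif}
equals $\kappa_n(x,y)+\kappa_n(|x|,|y|)+o(n^{-1/2})$. The two terms are equal if
$xy>0$ and cancel if $xy<0$. In the present range (\ref{llt}) shows that
$d_n(y-x)=d\,\one(p^n(y-x)\ne0)$ for large $n$.

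(iii) By (\ref{dual}) we may suppose that $|x|<\sqrt n<|y|$. Apply Proposition
\ref{tail} with $\gamma>1/(2+2\e)$. Then
$n^{-1}e^{-\gamma y^2/n_*}\le C|y|^{-1}\g_{(1+\e)n}(y)$. Furthermore
$|y|^{2+\delta}e^{-c|y|/\br Y}\le C\br Y^{2+\delta}$, so
$Ee^{-c|y|/\br Y}=o(|y|^{-2-\delta})$ by dominated convergence.
\end{proof}

\section{Estimation of $q^n_{(-\infty,0]}(x,y)$}

\begin{proof}[Proof of Theorem \ref{half}]
Put $u_k(z)=q^k_{(-\infty,0]}(x,z)$ and $v_k(z)=q^k_{(-\infty,0]}(z,y)$ for
$z\ge1$, and let both vanish for $z\le0$. Since $u_k\le q^k(x,\cdot)$, the upper
bounds supplied by Lemma \ref{crude} apply to $u_k$. So does Lemma \ref{energy},
because $0\le u_{k+1}\le u_k*p$.

By (\ref{f}), the function $f_+$ is Lipschitz, vanishes on the absorbing set and
satisfies $f_+(z)\sim z$ as $z\to\infty$. For $z\ge1$ the variable
$f_+(z+Y)-f_+(z)$ is centred, and its variance tends to $\sigma^2$ as
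$z\to\infty$. These are the properties of $h$ used in the proof of Lemma
\ref{low}. That proof therefore gives, uniformly for $|\theta|\le M/\sqrt k$,
\[
\tilde u_k(\theta)=e^{-\sigma^2k\theta^2/2}\sin\big(\theta f_+(x)\big)\,(1,1)
+o\big(x/\sqrt k\big).
\]
By time reversal, $v_k$ is the distribution at time $k$ of the absorbed walk with
steps $-Y$ started at $y$. All these statements thus hold for $v_k$, with $y$ and
$f_-$ in place of $x$ and $f_+$. The proof of Theorem \ref{unif} now applies to
$u=u_k$ and $v=v_{n-k}$, with
\[
G(\theta)=2e^{-n_*\theta^2/2}\sin\big(\theta f_+(x)\big)
\sin\big(\theta f_-(y)\big),
\]
and gives the stated formula.
\end{proof}

\end{document}
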